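\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\numberwithin{equation}{section}

\title[Minimizers for the regional fractional Laplacian]{Existence of Sobolev minimizers for the regional fractional Laplacian by the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fall and Temgoua: on a bounded Lipschitz open set, the critical Sobolev constant of the regional fractional Laplacian is achieved when $s>1/2$ is close to $1/2$. We show directly that a minimizing sequence of functions with mean value one is a Cauchy sequence. No weak convergence, compact embedding or half-space problem is involved. The argument also shows that the minimizer is unique up to a constant factor.
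\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Let $N\geq2$, let $\Omega\subset\R^N$ be a bounded open set and let $s\in(1/2,1)$. This note is concerned with the minimization problem
\begin{equation}\label{eq:S}
S_{N,s}(\Omega)=\inf_{\substack{u\in H^s_0(\Omega)\\ u\neq0}}\frac{Q_{N,s,\Omega}(u)}{\|u\|^2_{L^{2^*_s}(\Omega)}},\qquad 2^*_s:=\frac{2N}{N-2s},
\end{equation}
where
\[
Q_{N,s,\Omega}(u):=\frac{c_{N,s}}{2}\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy
\]
is the quadratic form of the \textit{regional fractional Laplacian} $(-\Delta)^s_\Omega$ and $c_{N,s}>0$ is a normalizing constant. The Hilbert space $H^s_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $H^s(\Omega)$, with $\|u\|^2_{H^s(\Omega)}=\|u\|^2_{L^2(\Omega)}+Q_{N,s,\Omega}(u)$. A suitable multiple of a nonnegative minimizer solves, in the weak sense,
\[
(-\Delta)^s_\Omega u=u^{2^*_s-1}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
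\]

Since the embedding of $H^s_0(\Omega)$ into $L^{2^*_s}(\Omega)$ is not compact, it is not clear that minimizers exist. Frank, Jin and Xiong \cite[Theorem 4]{FJX} proved that they do if $\Omega$ is of class $C^1$ and
\begin{equation}\label{eq:halfspace}
0<S_{N,s}(\Omega)<S_{N,s}(\R^N_+).
\end{equation}
They verified \eqref{eq:halfspace} for $N\geq4s$ when $\Omega$ lies in $\R^N_+$ and contains a half-ball centered on $\partial\R^N_+$. For $N\geq4$, Frank, Jin and Wang \cite{FJW} later treated certain domains with an almost flat boundary portion. Fall and Temgoua \cite[Theorems 1.1 and 3.1]{FT} found that no condition on the shape of $\Omega$ is needed when $s$ is close to $1/2$. Their main theorem is part $(i)$ of the following statement. As in \cite{FT}, Lipschitz open sets are defined by bi-Lipschitz charts (see Definition \ref{def:Lip}), so $\partial\Omega$ need not be locally a graph.

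\begin{thm}\label{thm:main}
For every bounded Lipschitz open set $\Omega\subset\R^N$, $N\geq2$, there is $s_0\in(1/2,1)$ such that the following holds whenever $1/2<s<s_0$.
\begin{itemize}
\item[$(i)$] $S_{N,s}(\Omega)$ is achieved, and every minimizing sequence normalized in $H^s_0(\Omega)$ is relatively compact in $H^s_0(\Omega)$.
\item[$(ii)$] The minimizers are the nonzero multiples of a single nonnegative function.
\end{itemize}
In $(i)$, one may normalize either by $\|u\|_{H^s(\Omega)}=1$ or by $Q_{N,s,\Omega}(u)=1$.
\end{thm}

The only earlier proof of $(i)$ that we know is the one in \cite{FT}. It first shows that $S_{N,1/2}(\Omega)=0$, using logarithmic cut-offs and a partition of unity. Upper semicontinuity in $s$ then gives $S_{N,s}(\Omega)\to0$ as $s\searrow1/2$, from which \eqref{eq:halfspace} is inferred. The conclusion rests on the compactness argument of \cite{FJX}, which analyzes concentration in the interior and at the boundary and applies the method of the missing mass.

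We keep from \cite{FT} the insight that $S_{N,s}(\Omega)$ is small, but we use it differently. Smallness makes the deficit
\[
Q_{N,s,\Omega}(u)-S_{N,s}(\Omega)\|u\|^2_{L^{2^*_s}(\Omega)}
\]
\textit{uniformly convex} on the hyperplane of functions with mean value one. Minimizing sequences in this hyperplane are therefore Cauchy, exactly as in the classical proof of the projection theorem in Hilbert spaces. This replaces the whole compactness analysis: we need neither \eqref{eq:halfspace}, nor weak limits, nor Rellich's theorem, nor the Brezis--Lieb lemma. Smallness itself comes from a single test function, $\dist(\cdot,\partial\Omega)^{2s-1}$, with no detour through $s=1/2$.

The three inequalities behind the convexity are proved in full, and they rely on known ideas. Lemma \ref{lem:smooth} is the $2$-uniform smoothness of $L^p$; see Ball, Carlen and Lieb \cite{BCL}. The proof of Lemma \ref{lem:SP} adapts Brezis's proof of the fractional Sobolev inequality, which Cabr\'e and Cozzi \cite[Section 5]{CC} extended to sets satisfying a density bound. The exponent $2s-1$ in Lemma \ref{lem:small} is suggested by the boundary behavior of solutions in \cite[Proposition 5]{FJX}. We have not found part $(ii)$ in the literature. For a related quotient on small domains, where minimizers are also nearly constant, uniqueness was obtained in \cite{FBSS} from the implicit function theorem. The further results of \cite{FT} on the radial problem in a ball are independent of Theorem \ref{thm:main} and are not reproved here.

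Section \ref{sec:prelim} fixes the notation and records two standard lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:existence}. The Appendix checks the properties of Lipschitz sets that we use.

\section{Preliminary}\label{sec:prelim}

From now on, $\Omega$ is a nonempty bounded Lipschitz open set. A dilation preserves the quotient in \eqref{eq:S} and replaces each norm by an equivalent one, so we assume that $\diam\,\Omega=1$. Then $|\Omega|\leq1$, and for every $x\in\Omega$ we have $\Omega\subset B_1(x)$ and $\delta(x):=\dist(x,\partial\Omega)<1$. We only consider
\[
1/2<s\leq5/8,\qquad\text{so that}\qquad 2<p:=2^*_s<6.
\]
We denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$, which is nondecreasing in $q$, and we put
\[
\ov u:=\frac1{|\Omega|}\int_\Omega u\,dx,\qquad [u]^2:=\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy.
\]
The constant $c_{N,s}$ plays no role, and we work with
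\[
\Lambda_s:=\inf_{\substack{u\in H^s_0(\Omega)\\ u\neq0}}\frac{[u]^2}{\|u\|_p^2}=\frac{2}{c_{N,s}}S_{N,s}(\Omega),\qquad E(u):=[u]^2-\Lambda_s\|u\|_p^2.
\]
Thus $E\geq0$ on $H^s_0(\Omega)$, and the minimizers are the functions $u\neq0$ with $E(u)=0$. By mollification, Lipschitz functions with compact support in $\Omega$ belong to $H^s_0(\Omega)$.

The regularity of $\Omega$ enters only through the following familiar facts, which are verified in the Appendix. The third one serves only to allow the normalization $Q_{N,s,\Omega}(u)=1$.

\begin{lemma}\label{lem:geom}
There are $\theta\in(0,1]$ and $K>0$, depending only on $\Omega$, such that
\begin{itemize}
\item[$(a)$] $|\Omega\cap B_r(x)|\geq\theta r^N$ for all $x\in\Omega$ and $0<r\leq1$;
\item[$(b)$] $|\{x\in\Omega:\delta(x)<t\}|\leq Kt$ for all $t>0$.
\end{itemize}
Moreover,
\begin{itemize}
\item[$(c)$] the constant function $1$ does not belong to $H^s_0(\Omega)$.
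\end{itemize}
\end{lemma}

We also need a substitute for the parallelogram law in $L^p(\Omega)$.

\begin{lemma}[see \cite{BCL}]\label{lem:smooth}
For all $f,g\in L^p(\Omega)$,
\[
\|f+g\|_p^2+\|f-g\|_p^2\leq2\|f\|_p^2+2(p-1)\|g\|_p^2.
\]
\end{lemma}

\begin{proof}
If $f$ and $g$ are linearly dependent, the left-hand side equals $2\|f\|_p^2+2\|g\|_p^2$. Otherwise, $F(t):=\|f+tg\|_p^p$ is positive and of class $C^2$ on $\R$. Let $\varphi:=F^{2/p}$. Since $2/p<1$, we have
\[
\varphi''(t)\leq\frac2pF(t)^{\frac2p-1}F''(t)=2(p-1)\|f+tg\|_p^{2-p}\int_\Omega|f+tg|^{p-2}g^2\,dx\leq2(p-1)\|g\|_p^2,
\]
the last step being H\"older's inequality. The claim follows from $\varphi(1)+\varphi(-1)-2\varphi(0)\leq\sup\varphi''$.
\end{proof}

\section{Existence of minimizers for $s$ near $1/2$}\label{sec:existence}

Theorem \ref{thm:main} will follow from the next proposition, which says that two functions with the same mean value and small deficit are close to each other.

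\begin{prop}\label{prop:key}
There is $s_0\in(1/2,5/8]$ such that, for $1/2<s<s_0$,
\[
[u-v]^2\leq4\big(E(u)+E(v)\big)\qquad\text{for all $u,v\in H^s_0(\Omega)$ with $\ov u=\ov v$.}
\]
\end{prop}

Its proof uses two lemmas. The first is a Sobolev--Poincar\'e inequality with a constant independent of $s$.

\begin{lemma}\label{lem:SP}
Let $A:=64\,\theta^{-2}$. Then
\[
\|u-\ov u\|_p^2\leq A[u]^2\qquad\text{for all }u\in H^s_0(\Omega).
\]
In particular, $H^s_0(\Omega)$ embeds continuously into $L^p(\Omega)$, and $E$ is continuous on $H^s_0(\Omega)$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $u\in C^\infty_c(\Omega)$. Put $w:=u-\ov u$. By homogeneity, we may assume that $\|w\|_p=1$. Fix $x\in\Omega$ with $a:=|w(x)|/2>0$, let $m_r$ be the mean value of $w$ on $\Omega\cap B_r(x)$, and set
\[
D(x):=\int_\Omega\frac{(w(x)-w(y))^2}{|x-y|^{N+2s}}\,dy.
\]
For $0<r\leq1$, Jensen's inequality and Lemma \ref{lem:geom}$(a)$ give
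\[
|m_r|^p\leq\frac1{\theta r^N}\qquad\text{and}\qquad(w(x)-m_r)^2\leq\frac{r^{N+2s}}{\theta r^N}D(x)=\frac{r^{2s}}{\theta}D(x).
\]
Both bounds remain true for $r>1$, because then $m_r=m_1=\ov w=0$. Choose $r$ so that $\theta r^N=a^{-p}$. Then $|m_r|\leq a$, and hence $|w(x)-m_r|\geq a$. Since $2sp/N=p-2$, we obtain
\[
a^2\leq\theta^{-1}r^{2s}D(x)=\theta^{-1-\frac{2s}N}a^{2-p}D(x)\leq\theta^{-2}a^{2-p}D(x).
\]
Therefore $|w(x)|^p=2^pa^p\leq AD(x)$, and this is trivially true where $w(x)=0$. Integrating over $\Omega$ yields $1\leq A[w]^2=A[u]^2$.
\end{proof}

The second lemma is a quantitative form of \cite[Proposition 3.2]{FT}.

\begin{lemma}\label{lem:small}
There is $C_0>0$, depending only on $\Omega$, such that $\Lambda_s\leq C_0(2s-1)$.
\end{lemma}

\begin{proof}
Let $\alpha:=2s-1\in(0,1/4]$. For $t\geq0$,
\[
(1+t)^\alpha-1\leq\alpha\int_0^t(1+\tau)^{-3/4}\,d\tau\leq\alpha\,\omega(t),\qquad\text{where }\omega(t):=\min\{t,4t^{1/4}\}.
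\]
Since $\delta(y)\leq\delta(x)+|x-y|$, it follows that
\[
0\leq\delta(y)^\alpha-\delta(x)^\alpha\leq\alpha\,\delta(x)^\alpha\,\omega\Big(\frac{|x-y|}{\delta(x)}\Big)\qquad\text{whenever }\delta(x)\leq\delta(y).
\]
Using the symmetry in $x,y$ and substituting $y=x+\delta(x)z$, we get
\[
[\delta^\alpha]^2\leq2\alpha^2\int_\Omega\delta(x)^{2\alpha-2s}\,dx\int_{\R^N}\frac{\omega(|z|)^2}{|z|^{N+2s}}\,dz.
\]
Splitting at $|z|=1$, we bound the integral in $z$ by $|\partial B_1|\big(\frac1{2-2s}+\frac{16}{2s-1/2}\big)\leq34|\partial B_1|$. In the integral in $x$, the exponent is $\alpha-1$. By the layer cake formula and Lemma \ref{lem:geom}$(b)$, which also gives $|\Omega|\leq K$,
\[
\int_\Omega\delta^{\alpha-1}\,dx\leq K+K\int_1^\infty\lambda^{-\frac1{1-\alpha}}\,d\lambda=\frac K\alpha.
\]
Hence $[\delta^\alpha]^2\leq68|\partial B_1|K\alpha$. For $\e>0$, the function $(\delta^\alpha-\e)_+$ is Lipschitz with compact support in $\Omega$, so
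\[
\Lambda_s\|(\delta^\alpha-\e)_+\|_p^2\leq[(\delta^\alpha-\e)_+]^2\leq[\delta^\alpha]^2\leq68|\partial B_1|K\alpha.
\]
To conclude, let $\e\to0$ and note that $\|\delta^\alpha\|_p\geq\|\delta\|_1>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Set $s_0:=\min\big\{\frac58,\frac12+\frac1{20AC_0}\big\}$. By Lemma \ref{lem:small},
\begin{equation}\label{eq:small}
A\Lambda_s\leq\frac1{10}\qquad\text{for }1/2<s<s_0.
\end{equation}
Write $u=f+g$ and $v=f-g$, so that $g=(u-v)/2$ has mean value zero. The parallelogram law for $[\,\cdot\,]$ and Lemma \ref{lem:smooth} give
\[
E(u)+E(v)\geq2E(f)+2[g]^2-2(p-1)\Lambda_s\|g\|_p^2.
\]
Here $E(f)\geq0$, $p-1\leq5$, and $\|g\|_p^2\leq A[g]^2$ by Lemma \ref{lem:SP}. Therefore, by \eqref{eq:small},
\[
E(u)+E(v)\geq(2-10A\Lambda_s)[g]^2\geq[g]^2=\tfrac14[u-v]^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1/2<s<s_0$, with $s_0$ as above, and let $(u_k)$ be any minimizing sequence, so that
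\[
\e_k:=\frac{[u_k]^2}{\|u_k\|_p^2}-\Lambda_s\to0.
\]
By \eqref{eq:small}, after discarding finitely many terms we have $A(\Lambda_s+\e_k)\leq1/4$. Lemma \ref{lem:SP} then gives $\|u_k-\ov{u_k}\|_p\leq\frac12\|u_k\|_p$, whence $0<\|u_k\|_p\leq2|\ov{u_k}|$. The functions $v_k:=u_k/\ov{u_k}$ thus satisfy
\[
\ov{v_k}=1,\qquad E(v_k)=\e_k\|v_k\|_p^2\leq4\e_k.
\]
By Lemma \ref{lem:SP} and Proposition \ref{prop:key},
\[
A^{-1}\|v_k-v_l\|_2^2\leq[v_k-v_l]^2\leq16(\e_k+\e_l).
\]
So $(v_k)$ is a Cauchy sequence in $H^s_0(\Omega)$. Its limit $v$ satisfies $\ov v=1$ and $E(v)=0$, and is therefore a minimizer.

Let $\|\cdot\|$ stand for either $\|\cdot\|_{H^s(\Omega)}$ or $Q_{N,s,\Omega}(\cdot)^{1/2}$. By Lemma \ref{lem:geom}$(c)$, $v$ is not constant, so $\|v\|>0$. If $\|u_k\|=1$ for all $k$, then $u_k=\pm v_k/\|v_k\|$, and $v_k/\|v_k\|\to v/\|v\|$ in $H^s_0(\Omega)$. Hence $(u_k)$ is relatively compact, which proves $(i)$.

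Applied to a constant sequence, the above argument shows that any minimizer $u$ has $\ov u\neq0$. Proposition \ref{prop:key} then gives $[u/\ov u-v]=0$, so $u=\ov u\,v$. Finally, since $[\,|\psi|\,]\leq[\psi]$, there is a minimizing sequence of the form $u_k=|\psi_k|$ with $\psi_k\in C^\infty_c(\Omega)$. For this sequence $v_k\geq0$, so $v\geq0$. This proves $(ii)$.
\end{proof}

\begin{remark}
By uniqueness, $v$ is invariant under every isometry of $\Omega$. In particular, if $\Omega$ is a ball and $s$ is close to $1/2$, then all minimizers of \eqref{eq:S} are radial. In this range, the symmetry breaking asked about in \cite[Section 1]{FT} does not occur for minimizers.
\end{remark}

\section{Appendix}\label{sec:appendix}

Let $P:=(-1,1)^N$ and $P^+:=P\cap\{z_N>0\}$.

\begin{defi}\label{def:Lip}
An open set $\Omega\subset\R^N$ is \textit{Lipschitz} if each point of $\partial\Omega$ has an open neighborhood $U$ admitting a bi-Lipschitz bijection $\Phi:P\to U$ with $\Phi(P^+)=U\cap\Omega$.
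\end{defi}

Such a map sends $P\cap\{z_N=0\}$ onto $U\cap\partial\Omega$. This is the notion used in \cite[Definition 6.2 and Lemma 6.4]{FT}. It includes $C^1$ open sets and, more generally, sets lying locally on one side of a Lipschitz graph.

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Cover $\partial\Omega$ by finitely many charts $\Phi_j:P\to U_j$, $1\leq j\leq m$, and let $L\geq1$ be a Lipschitz constant for all the $\Phi_j$ and $\Phi_j^{-1}$. By compactness, there is $\rho\in(0,1)$ such that each ball of radius $2\rho$ centered on $\partial\Omega$ lies in some $U_j$. Thus, for $x\in\Omega$ with $\delta(x)<\rho$, there are $j$ and $z$ such that
\begin{equation}\label{eq:chart}
B_\rho(x)\subset U_j,\qquad x=\Phi_j(z),\qquad z\in P^+.
\end{equation}
At the cost of changing $\theta$ and $K$, it suffices to prove $(a)$ for $r\leq\rho$ and $(b)$ for $t\leq\rho$.

$(a)$ If $\delta(x)\geq\rho$, then $B_r(x)\subset\Omega$. Otherwise, take $j$ and $z$ from \eqref{eq:chart} and put $\lambda:=r/(2L\sqrt N)$. By convexity, the set $z+\lambda(P^+-z)$ lies in $P^+\cap B_{r/L}(z)$. Its image under $\Phi_j$ lies in $\Omega\cap B_r(x)$ and has measure at least $(\lambda/L)^N$.

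$(b)$ Let $\delta(x)<t$ and take $j$ and $z$ from \eqref{eq:chart}. A boundary point nearest to $x$ lies in $U_j$, so $0<z_N<Lt$. Hence $\{\delta<t\}$ is covered by the $m$ sets $\Phi_j(P\cap\{0<z_N<Lt\})$, each of measure at most $2^{N-1}L^{N+1}t$.

$(c)$ Suppose that $\psi_k\in C^\infty_c(\Omega)$ and $\psi_k\to1$ in $H^s(\Omega)$. By a change of variables, the Lipschitz functions $w_k:=1-\psi_k\circ\Phi_1$ tend to $0$ in $H^s(P^+)$, while $w_k=1$ on the face $\{z_N=0\}$. This contradicts the classical trace inequality $\|w\|_{L^2(\partial P^+)}\leq C\|w\|_{H^s(P^+)}$, valid for $1/2<s<1$; see \cite[Theorem 1.5.1.2]{G}.
\end{proof}

\end{document}
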